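\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fdd}{\overset{fdd}{\to}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sign}{sign}

\title{A short proof of the limit theorems and of intermittency for integrated finite variance supOU processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} Grahovac, Leonenko and Taqqu found four possible limits for the normalized integral of a finite variance superposition of Ornstein--Uhlenbeck type (supOU) processes, and determined how fast its moments grow. We give a short self-contained proof of these results. The four limits are read off from a single formula for the joint cumulant function, rescaled in three ways, without splitting the process into components. The growth of moments follows from an elementary moment inequality and from the effect of one large jump. The proof requires neither a mixing density nor exponential moments, and it covers the non-integer dependence exponents for which the scaling function was stated as a conjecture.

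\section{Introduction}

A supOU process $X$ is a mixture of L\'evy driven Ornstein--Uhlenbeck processes whose rate of mean reversion is distributed according to a probability measure $\pi$. The construction is due to \citet{BN}. The driving noise fixes the marginal law and $\pi$ fixes the correlations, so one can combine a non-Gaussian marginal with long memory. When $X$ models volatility, as in \citet{BNS}, the quantity of interest is the integrated process
\[
X^*(t)=\int_0^t X(v)\,dv .
\]

For centered $X$ with finite variance, \citet{GLT} proved that $\{X^*(Tt)/A_T\}$ converges, for a suitable $A_T$, to fractional Brownian motion, a stable L\'evy process, a stable process with dependent increments, or Brownian motion. The same four regimes had been found for aggregated AR(1) processes by \citet{PPS}, whose method they extended. Building on \citet{GLST}, they also showed that the high moments of $X^*(T)$ grow faster than $A_T$ suggests, a property called \emph{intermittency}. Their four limit theorems have four separate proofs. These separate the Gaussian part from the jumps, or the noise before a time interval from the noise inside it, and then estimate each piece.

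Limit theorems were later obtained for infinite variance supOU processes \citep{GLTinf} and for trawl processes \citep{TT}. The closest recent work is \citet{GM}, who treat general mixed moving averages and recover the supOU limits under weaker assumptions, with regular variation imposed on a tail instead of a density. Their setting is much wider than ours. As they describe in their Section~4, their results rest on a decomposition of $X^*$ into large jumps, small jumps and a Gaussian part, each with its own normalization. They do not treat functional convergence or the scaling function.

We have two aims:
\begin{enumerate}
\item[(i)] to prove the four limit theorems of \citet{GLT} by one argument,
\item[(ii)] to obtain their functional versions and all the scaling functions from the estimate used in that argument.
\end{enumerate}

Let $R$ be the reciprocal of the random rate. We write the joint cumulant function of $X^*$ as an expectation over $R$ of an integral over time. The integral contains a step function averaged over a window of length $R/T$. Averaging does not increase the $L^1$ norm, and a long window makes the supremum norm small. These two facts give the only estimate of the kernel that the limit theorems need. The regimes differ only in which values of $R$ matter: those of order $T$ for the two limits with dependent increments, those of order $A_T$ for the stable L\'evy limit, and those of order $1$ for Brownian motion.

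The ingredients are known. The cumulant formula is a rescaled form of Theorem~5.1 of \citet{BN}. Passing to the limit in such a formula, using the behavior of the L\'evy exponent at infinity, is the approach of \citet{PPS} and \citet{GLT}. The limit of the rescaled law of $R$ has a counterpart in \citet{GM}. Our contribution is an arrangement in which no decomposition and no remainder terms occur, together with a direct computation of the scaling function.

Section~\ref{s:pre} fixes the setting. The results are stated in Sections~\ref{s:lim} and~\ref{s:mom}. The four limit theorems are proved in Section~\ref{s:fdd}, tightness in Section~\ref{s:tight}, and intermittency in Section~\ref{s:int}.

\section{Preliminaries}\label{s:pre}

\subsection{The supOU process}

Let $\pi$ be a probability measure on $(0,\infty)$. Let $\Lambda$ be an independently scattered random measure on $(0,\infty)\times\R$ with $\log\E e^{iz\Lambda(D)}=(\pi\times Leb)(D)\,\kappa(z)$, where $\kappa$ is the cumulant function of an infinitely divisible law with Gaussian variance $b\ge0$ and L\'evy measure $\mu$. The supOU process is a measurable version of the stationary process
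\begin{equation}\label{e:X}
X(t)=\iint e^{-\xi t+s}\,\1\{s\le \xi t\}\,\Lambda(d\xi,ds).
\end{equation}
For $\Lambda$-integrable $g$, the variable $\iint g\,d\Lambda$ is infinitely divisible and
\begin{equation}\label{e:RR}
\log\E\exp\Big\{iz\iint g\,d\Lambda\Big\}=\iint\kappa(zg(\xi,s))\,ds\,\pi(d\xi)
\end{equation}
\citep[Proposition~2.6]{RR}. Its Gaussian variance is $b\iint g^2\,ds\,d\pi$, and its L\'evy measure is the image of $\pi\times Leb\times\mu$ under $(\xi,s,y)\mapsto yg(\xi,s)$.

\subsection{The marginal distribution}

We always assume that $\E X(0)=0$ and $0<\sigma^2=\Var X(0)<\infty$. Put $m_p=\int|y|^p\mu(dy)$. The L\'evy measure of $X(0)$ has $q$-th absolute moment $m_q/q$. Hence, for $q\ge2$, $\E|X(0)|^q<\infty$ if and only if $m_q<\infty$ \citep[Theorem~25.3]{Sato}. Thus
\[
\kappa(z)=-\tfrac12bz^2+\int(e^{izy}-1-izy)\,\mu(dy),\qquad b+m_2=2\sigma^2 ,
\]
and $\kappa(z)\sim-\sigma^2z^2$ as $z\to0$. Since $|e^{iv}-1-iv|\le\min\{v^2/2,\,2|v|\}$,
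\begin{equation}\label{e:kappa}
|\kappa(z)|\le\sigma^2z^2,\qquad\text{and}\qquad |\kappa(z)|\le 2m_p|z|^p\quad\text{if $b=0$, $1\le p\le2$}.
\end{equation}

\subsection{The dependence structure}

Let $R$ be a random variable such that $1/R$ has law $\pi$. The correlation function of $X$ is $t\mapsto\E e^{-|t|/R}$, which is integrable exactly when $\E R<\infty$. We will use the condition
\begin{equation}\label{e:RV}
V(r):=\Prob(R>r)\sim\ell(r)r^{-\alpha},\qquad r\to\infty,
\end{equation}
with $\alpha>0$ and $\ell$ slowly varying. It is equivalent to $\pi((0,x])\sim\ell(1/x)x^\alpha$ as $x\to0$. In particular it holds if $\pi$ has a density asymptotic to $\alpha\ell(1/x)x^{\alpha-1}$, the assumption of \citet{GLT}. Under \eqref{e:RV}, integration by parts and Karamata's theorem \citep[Theorem~1.5.11]{BGT} give, as $r\to\infty$,
\begin{equation}\label{e:Kar}
\begin{aligned}
\E(R\wedge r)^a&\sim\frac{a}{a-\alpha}\,r^aV(r), && a>\alpha,\\
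\E[R^a;R>r]&\sim\frac{\alpha}{\alpha-a}\,r^aV(r), && 0\le a<\alpha.
\end{aligned}
\end{equation}

\subsection{Notation}

For $1<\gamma<2$ and $c^\pm\ge0$, let $\psi_\gamma(\cdot\,;c^+,c^-)$ be the cumulant function of the centered $\gamma$-stable law whose L\'evy measure has right tail $c^+y^{-\gamma}$ and left tail $c^-y^{-\gamma}$. By \citet[Lemma~14.11]{Sato},
\[
\psi_\gamma(z;c^+,c^-)=-\Gamma(1-\gamma)|z|^\gamma\Big((c^++c^-)\cos\tfrac{\pi\gamma}2-i(c^+-c^-)\sign(z)\sin\tfrac{\pi\gamma}2\Big).
\]
This is $-|z|^\gamma\omega(z;\gamma,c^+,c^-)$ in the notation of \citet{GLT}. We write $\fdd$ for convergence of finite dimensional distributions as $T\to\infty$. The letter $C$ denotes constants that do not depend on $T$.

\section{Limit theorems}\label{s:lim}

The statements below are numbered as in \citet{GLT}. The first three concern long-range dependence.

\begin{theorem}\label{t:FBM}
Assume \eqref{e:RV} with $\alpha\in(0,1)$, and $b>0$. Then
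\[
\Big\{\frac{X^*(Tt)}{T^{1-\alpha/2}\ell(T)^{1/2}}\Big\}\fdd\{\widetilde\sigma B_H(t)\},\qquad
\widetilde\sigma^2=\frac{b\,\Gamma(1+\alpha)}{(2-\alpha)(1-\alpha)},
\]
where $B_H$ is standard fractional Brownian motion with $H=1-\alpha/2$.
\end{theorem}

When $b=0$, the small jumps decide between two stable limits. Let
\[
\beta_{BG}=\inf\Big\{p\ge0:\int_{|y|\le1}|y|^p\mu(dy)<\infty\Big\}.
\]
Let $\ell^\#$ be the de Bruijn conjugate of $x\mapsto1/\ell(x^{1/(1+\alpha)})$. It is slowly varying and satisfies
\begin{equation}\label{e:dB}
\ell^\#(T)\sim\ell\big((T\ell^\#(T))^{1/(1+\alpha)}\big)
\end{equation}
\citep[Theorem~1.5.13]{BGT}.

\begin{theorem}\label{t:SL}
Assume \eqref{e:RV} with $\alpha\in(0,1)$, $b=0$ and $\beta_{BG}<1+\alpha$. Then
\[
\Big\{\frac{X^*(Tt)}{(T\ell^\#(T))^{1/(1+\alpha)}}\Big\}\fdd\{L_{1+\alpha}(t)\},
\]
where $L_{1+\alpha}$ is the L\'evy process with cumulant function $\psi_{1+\alpha}(\cdot\,;c_\alpha^+,c_\alpha^-)$ at time $1$, and
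\[
c_\alpha^\pm=\frac{\alpha}{1+\alpha}\int_{\pm y>0}|y|^{1+\alpha}\mu(dy).
\]
\end{theorem}

\begin{theorem}\label{t:Z}
Assume \eqref{e:RV} with $\alpha\in(0,1)$, and $b=0$. Assume also that for some $\beta\in(1+\alpha,2)$ the tails $M^+(y)=\mu([y,\infty))$ and $M^-(y)=\mu((-\infty,-y])$ satisfy $y^\beta M^\pm(y)\to c^\pm$ as $y\to0$, with $c^++c^->0$. Then
\[
\Big\{\frac{X^*(Tt)}{T^{1-\alpha/\beta}\ell(T)^{1/\beta}}\Big\}\fdd\{Z_{\alpha,\beta}(t)\},
\]
where
\[
Z_{\alpha,\beta}(t)=\iint\big(\mathfrak f(\xi,t-u)-\mathfrak f(\xi,-u)\big)K(d\xi,du),\qquad
\mathfrak f(\xi,u)=(1-e^{-\xi u})\1\{u>0\},
\]
and $K$ is the stable L\'evy basis with cumulant function $\psi_\beta(\cdot\,;c^+,c^-)$ and control measure $\alpha\xi^{\alpha-\beta}d\xi\,du$.
\end{theorem}

The process $Z_{\alpha,\beta}$ comes from \citet{PS}. The remaining case is short-range dependence.

\begin{theorem}\label{t:BM}
Assume $\E R=\int\xi^{-1}\pi(d\xi)<\infty$. Then $\{T^{-1/2}X^*(Tt)\}\fdd\{\widetilde\sigma B(t)\}$, where $B$ is standard Brownian motion and $\widetilde\sigma^2=2\sigma^2\,\E R$.
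\end{theorem}

\begin{theorem}\label{t:fun}
In Theorems~\ref{t:FBM} and~\ref{t:Z}, weak convergence holds in $C[0,1]$. It also holds in Theorem~\ref{t:BM} if $\E|X(0)|^q<\infty$ and $\E R^{q/2}<\infty$ for some $q>2$.
\end{theorem}

The last assertion is proved for $q=4$ in \citet{GLT}. Our statements also correct two misprints in the preprint version of that paper. In Theorem~\ref{t:Z} the control measure is printed there as $\alpha\xi^\alpha d\xi\,du$, although the proof yields $\alpha\xi^{\alpha-\beta}d\xi\,du$; this was pointed out by \citet{GM}. In Theorem~\ref{t:SL} the constants $c_\alpha^+$ and $c_\alpha^-$ are printed in the opposite order. Positive jumps of $\Lambda$ produce positive jumps of the limit, as the computation in Section~\ref{s:fdd} shows.

\section{Moment behavior and intermittency}\label{s:mom}

The growth of moments is measured by the scaling function
\[
\tau_{X^*}(q)=\lim_{T\to\infty}\frac{\log\E|X^*(T)|^q}{\log T},
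\]
and $X^*$ is intermittent if $\tau_{X^*}(q)/q$ is not constant. Let $A_T$ be the normalization in the relevant limit theorem, and put $H=\lim\log A_T/\log T$ and $q_0=\alpha/(1-H)$:
\[
\begin{array}{c|cccc}
\text{Theorem}&\ref{t:FBM}&\ref{t:SL}&\ref{t:Z}&\ref{t:BM}\\ \hline
H&1-\alpha/2&1/(1+\alpha)&1-\alpha/\beta&1/2\\
q_0&2&1+\alpha&\beta&2\alpha
\end{array}
\]

\begin{theorem}\label{t:mom}
Assume \eqref{e:RV} and the hypotheses of one of Theorems~\ref{t:FBM}--\ref{t:BM}. Let $q>0$ and $\E|X(0)|^q<\infty$. If $\mu\not\equiv0$, then
\[
\tau_{X^*}(q)=\max\{Hq,\,q-\alpha\}=\begin{cases}Hq,&q\le q_0,\\ q-\alpha,&q\ge q_0.\end{cases}
\]
If $\mu\equiv0$, then $\tau_{X^*}(q)=Hq$.
\end{theorem}

This contains Theorems~4.1--4.4 of \citet{GLT}. They assume that the cumulant function of $X(0)$ is analytic at the origin and, in the Brownian case, that $\alpha$ is an integer. The extension to all real $\alpha>1$ is the conjecture in their Section~4.

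\section{Proofs of convergence of finite dimensional distributions}\label{s:fdd}

Fix $\zeta_1,\dots,\zeta_m\in\R$ and $t_1,\dots,t_m\ge0$, and put
\[
f=\sum_j\zeta_j\1_{[0,t_j)},\qquad
\Phi_T=\log\E\exp\Big\{\frac i{A_T}\sum_j\zeta_jX^*(Tt_j)\Big\}.
\]
By L\'evy's continuity theorem, it suffices to show that $\Phi_T$ tends to the corresponding quantity for the limit process. For $\rho\ge0$, $x>0$ and a function $k:\R\to\mathbb C$, define
\[
f_\rho(u)=\int_0^\infty f(u+\rho w)e^{-w}dw,\qquad
J(k,x,\rho)=\frac1x\int_\R k(xf_\rho(u))\,du .
\]
Note that $f_0=f$.

\begin{lemma}\label{l:formula}
We have $\sum_j\zeta_jX^*(Tt_j)=\iint G\,d\Lambda$, where $G(\xi,s)=\int_{s/\xi}^\infty f(v/T)e^{-\xi v+s}dv$. If $k(G)$ is nonnegative or integrable, then
\begin{equation}\label{e:transfer}
\iint k(G)\,ds\,\pi(d\xi)=T\,\E J(k,R,R/T).
\end{equation}
Consequently, for any $S,\eps>0$,
\begin{equation}\label{e:master}
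\Phi_T=\frac1\eps\,\E h_T\Big(\frac RS\Big),\qquad
h_T(x)=J\Big(k_T,x,\frac{xS}T\Big),\qquad
k_T(z)=\frac{\eps T}S\,\kappa\Big(\frac{Sz}{A_T}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The sum equals $\int f(v/T)X(v)\,dv$. The map $g\mapsto\iint g\,d\Lambda$ is bounded and linear from $L^2(\pi\times Leb)$ to $L^2(\Prob)$, and the kernel in \eqref{e:X} is $L^2$-continuous in $t$. So the map commutes with the integral over $v$, which gives the first claim. With $r=1/\xi$, the substitution $v=r(s+w)$ shows that $G(\xi,s)=rf_{r/T}(rs/T)$. The substitution $u=rs/T$ then gives \eqref{e:transfer}. By \eqref{e:RR}, $\Phi_T$ is \eqref{e:transfer} with $k=\kappa(\cdot/A_T)$, and \eqref{e:master} is the same expression with $S$ and $\eps$ inserted and cancelled.
\end{proof}

The next lemma handles the integral over time, and the one after it handles the expectation over $R$.

\begin{lemma}\label{l:inner}
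Let $p\ge1$, and let $k_T$ be continuous functions with $|k_T(z)|\le C|z|^p$. Then
\begin{equation}\label{e:J}
|J(k_T,x,\rho)|\le C\Big(\frac{x}{1\vee\rho}\Big)^{p-1},\qquad x>0,\ \rho\ge0 .
\end{equation}
If $k_T\to k$ locally uniformly, then $J(k_T,\cdot,\cdot)$ converges locally uniformly on $(0,\infty)\times[0,\infty)$ to the continuous function $J(k,\cdot,\cdot)$.
\end{lemma}

\begin{proof}
From the definition, $\|f_\rho\|_1\le\|f\|_1$ and $\|f_\rho\|_\infty\le\min\{\|f\|_\infty,\|f\|_1/\rho\}$. Hence $\int|f_\rho|^p\le\|f_\rho\|_\infty^{p-1}\|f_\rho\|_1\le C(1\vee\rho)^{1-p}$, which gives \eqref{e:J}.

For the second claim it suffices to show that $J(k_T,x_T,\rho_T)\to J(k,x,\rho)$ whenever $x_T\to x>0$ and $\rho_T\to\rho\ge0$. Since $f$ is a right-continuous step function, $f_{\rho_T}(u)\to f_\rho(u)$ for every $u$. If $\rho_T\le n$, then $|f_{\rho_T}(u)|\le\|f\|_\infty e^{u/n}\1\{u<\max_jt_j\}$. So dominated convergence applies.
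\end{proof}

\begin{lemma}\label{l:outer}
Assume \eqref{e:RV}, and let $S=S_T\to\infty$ and $\eps=\eps_T\sim V(S)$. Suppose that $h_T\to h$ locally uniformly on $(0,\infty)$, where $h$ is continuous, and that $|h_T(x)|\le C\min\{x^{a_1},x^{a_2}\}$ with $0\le a_1<\alpha<a_2$. Then
\[
\frac1\eps\,\E h_T\Big(\frac RS\Big)\to\int_0^\infty h(x)\,\alpha x^{-\alpha-1}dx .
\]
\end{lemma}

\begin{proof}
The measures $Q_T=\eps^{-1}\Prob(R/S\in\cdot)$ satisfy $Q_T((x,\infty))\to x^{-\alpha}$ for each $x>0$. Hence $\int_{[1/n,n]}h_T\,dQ_T\to\int_{1/n}^nh(x)\alpha x^{-\alpha-1}dx$. By \eqref{e:Kar} with $r=S/n$ and $r=nS$,
\[
\limsup_{T\to\infty}\int_{[1/n,n]^c}|h_T|\,dQ_T\le C\big(n^{\alpha-a_2}+n^{a_1-\alpha}\big).
\]
Let $n\to\infty$.
\end{proof}

It remains to choose $S$ and $\eps$ in \eqref{e:master}.

\begin{proof}[Proof of Theorems~\ref{t:FBM} and~\ref{t:Z}]
Put $\beta=2$ and $\psi(z)=-bz^2/2$ for Theorem~\ref{t:FBM}, and $\psi=\psi_\beta(\cdot\,;c^+,c^-)$ for Theorem~\ref{t:Z}. In both cases
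\begin{equation}\label{e:seed}
|\kappa(z)|\le C|z|^\beta,\qquad\lambda^{-\beta}\kappa(\lambda z)\to\psi(z)\ \text{ locally uniformly as }\lambda\to\infty
\end{equation}
(compare \citealp[(41)--(42)]{PPS}). For $\beta=2$ the bound is \eqref{e:kappa}, and the difference from the limit is at most $\int\min\{z^2y^2/2,\,2|zy|/\lambda\}\mu(dy)\to0$. For $\beta<2$, Fubini's theorem gives
\[
\kappa(z)=iz\int_0^\infty\big[(e^{izy}-1)M^+(y)-(e^{-izy}-1)M^-(y)\big]dy .
\]
Replacing $M^\pm(y)$ by $\lambda^{-\beta}M^\pm(y/\lambda)$ gives $\lambda^{-\beta}\kappa(\lambda z)$, and replacing it by the limit $c^\pm y^{-\beta}$ gives $\psi(z)$. Since $m_2<\infty$, we have $M^\pm(y)\le Cy^{-\beta}$ for all $y>0$. As $(1\wedge y)y^{-\beta}$ is integrable, \eqref{e:seed} follows by dominated convergence.

Take $S=T$ and $\eps=\ell(T)T^{-\alpha}$, so that $A_T=T\eps^{1/\beta}$ and $k_T(z)=\eps\kappa(\eps^{-1/\beta}z)$. By \eqref{e:seed} and Lemma~\ref{l:inner}, $h_T(x)\to J(\psi,x,x)$ locally uniformly and $|h_T(x)|\le C\min\{1,x^{\beta-1}\}$. Since $0<\alpha<\beta-1$, Lemma~\ref{l:outer} applies. Using $\psi(xz)=x^\beta\psi(z)$ and putting $\xi=1/x$, we get
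\begin{equation}\label{e:LRD}
\Phi_T\to\int_0^\infty\!\!\int_\R\psi\big(f_{1/\xi}(u)\big)\,du\;\alpha\xi^{\alpha-\beta}d\xi ,
\end{equation}
where the integral converges absolutely. Since $f_{1/\xi}(u)=\sum_j\zeta_j(\mathfrak f(\xi,t_j-u)-\mathfrak f(\xi,-u))$, this proves Theorem~\ref{t:Z}.

For $\beta=2$, expanding the square gives $\int f_{1/\xi}(u)^2du=\frac\xi2\iint f(v)f(w)e^{-\xi|v-w|}dv\,dw$. So the limit in \eqref{e:LRD} equals
\[
-\frac b4\,\Gamma(1+\alpha)\iint\frac{f(v)f(w)}{|v-w|^{\alpha}}\,dv\,dw
=-\frac{\widetilde\sigma^2}2\sum_{j,l}\zeta_j\zeta_l\,\frac{t_j^{2-\alpha}+t_l^{2-\alpha}-|t_j-t_l|^{2-\alpha}}2 .
\]
This proves Theorem~\ref{t:FBM}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:SL}]
Take $S=A_T$ and $\eps=A_T/T$. Then $k_T=\kappa$ and $S/T\to0$, and \eqref{e:dB} says that $\eps\sim V(S)$. Choose $p$ with $1\vee\beta_{BG}<p<1+\alpha$, so that $m_p<\infty$. By \eqref{e:kappa} and Lemma~\ref{l:inner}, used with the exponents $p$ and $2$, we have $h_T(x)\to J(\kappa,x,0)$ locally uniformly and $|h_T(x)|\le C\min\{x^{p-1},x\}$. Since $p-1<\alpha<1$, Lemma~\ref{l:outer} gives
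\[
\Phi_T\to\int_\R\psi(f(u))\,du,\qquad\psi(z)=\int_0^\infty\kappa(xz)\,\alpha x^{-\alpha-2}dx ,
\]
where the order of integration may be changed by \eqref{e:kappa}. Now $\psi(z)=\int(e^{izv}-1-izv)\nu(dv)$, where $\nu$ is the image of $\alpha x^{-\alpha-2}dx\,\mu(dy)$ under $(x,y)\mapsto xy$. The right tail of $\nu$ at $v>0$ is
\[
\int_{y>0}\frac{\alpha}{1+\alpha}\Big(\frac yv\Big)^{1+\alpha}\mu(dy)=c_\alpha^+v^{-1-\alpha},
\]
and likewise on the left. So $\psi=\psi_{1+\alpha}(\cdot\,;c_\alpha^+,c_\alpha^-)$, and $\int\psi(f(u))\,du=\log\E\exp\{i\sum_j\zeta_jL_{1+\alpha}(t_j)\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:BM}]
Take $S=\eps=1$. Then $k_T(z)=T\kappa(z/\sqrt T)\to-\sigma^2z^2$ locally uniformly, and $|k_T(z)|\le\sigma^2z^2$. By Lemma~\ref{l:inner}, $h_T(x)\to-\sigma^2x\int f^2$ and $|h_T(x)|\le Cx$. Since $\E R<\infty$, dominated convergence gives $\Phi_T\to-\sigma^2\,\E R\int f^2=-\frac12\Var\sum_j\zeta_j\widetilde\sigma B(t_j)$.
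\end{proof}

\section{Proof of weak convergence in function space}\label{s:tight}

From now on take $f=\1_{[0,1)}$, and write $G_T$ for the kernel $G\ge0$ of Lemma~\ref{l:formula}. Thus $X^*(T)=\iint G_T\,d\Lambda$. By \eqref{e:transfer} and \eqref{e:J}, for $p>1$ and all $T>0$,
\begin{equation}\label{e:I}
I_p(T):=\iint G_T^p\,ds\,\pi(d\xi)\le CT\,\E(R\wedge T)^{p-1}.
\end{equation}
The variable $X^*(T)$ is centered and infinitely divisible, with variance $2\sigma^2I_2(T)$. Its L\'evy measure $\nu_T$ satisfies $\int|z|^p\nu_T(dz)=m_pI_p(T)$.

The following inequalities are the infinitely divisible forms of those of \citet{Ros} and \citet{vBE}; see \citet{MR} for their history in the Poisson setting. We include a proof based on the Stein identity for such laws \citep[see][]{AH}.

\begin{lemma}\label{l:ros}
Let $Y$ be centered and infinitely divisible, with variance $v<\infty$ and L\'evy measure $\nu$. Put $n_q=\int|z|^q\nu(dz)$.
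\begin{enumerate}
\item[(a)] If $q\ge2$, then $\E|Y|^q\le C_q(v^{q/2}+n_q)$.
\item[(b)] If $1<q\le2$ and $Y$ has no Gaussian part, then $\E|Y|^q\le2n_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
A Gaussian part has $q$-th moment at most $C_qv^{q/2}$, so we may discard it. By Fatou's lemma we may restrict $\nu$ to $\{1/n\le|z|\le n\}$. Then $Y$ is a centered compound Poisson variable and $M=\E|Y|^q<\infty$. Let $\varphi(y)=|y|^{q-1}\sign y$. Conditioning on the number of jumps gives
\[
M=\E[Y\varphi(Y)]=\int z\,\E[\varphi(Y+z)-\varphi(Y)]\,\nu(dz).
\]
If $q\le2$, then $|\varphi(y+z)-\varphi(y)|\le2|z|^{q-1}$, which gives (b). If $q\ge2$, then $|\varphi(y+z)-\varphi(y)|\le C(|y|^{q-2}|z|+|z|^{q-1})$. By Jensen's inequality $M\le C(vM^{1-2/q}+n_q)$, which gives (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fun}]
The process $X^*$ starts at $0$ and has continuous paths and stationary increments. By \citet[Theorem~12.3]{Bil}, tightness follows if for some $\gamma,\delta>0$
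\begin{equation}\label{e:tight}
\Prob\big(|X^*(Tt)|\ge\lambda A_T\big)\le C\lambda^{-\gamma}t^{1+\delta}
\end{equation}
for all $\lambda>0$, all $t\in(0,1]$ and all large $T$.

For Theorems~\ref{t:FBM} and~\ref{t:Z}, let $\beta$ be as in \eqref{e:seed} and take $0<\delta<\beta-1-\alpha$. By \eqref{e:I} and \eqref{e:Kar},
\[
I_\beta(Tt)\le C(Tt)^{1+\delta}\,\E(R\wedge T)^{\beta-1-\delta}\le Ct^{1+\delta}T^\beta V(T)\le Ct^{1+\delta}A_T^\beta .
\]
By \eqref{e:RR} and \eqref{e:seed}, the characteristic function $\phi$ of $Y=X^*(Tt)/A_T$ therefore satisfies $|1-\phi(z)|\le C|z|^\beta t^{1+\delta}$. The truncation inequality $\Prob(|Y|\ge\lambda)\le\frac\lambda2\int_{-2/\lambda}^{2/\lambda}|1-\phi(z)|\,dz$ gives \eqref{e:tight} with $\gamma=\beta$.

For Theorem~\ref{t:BM}, \eqref{e:I} gives $I_2(T)\le CT\,\E R$ and $I_q(T)\le CT^{q/2}\,\E R^{q/2}$ for all $T>0$. By Lemma~\ref{l:ros}(a), $\E|X^*(Tt)|^q\le C(Tt)^{q/2}$, and Markov's inequality gives \eqref{e:tight}.
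\end{proof}

\section{Proof of intermittency}\label{s:int}

The exponent $q-\alpha$ is produced by a single jump of size of order $T$, which occurs with probability at least of order $V(T)$. \citet{GLTms} deduce bounds on such probabilities from the scaling function. We argue in the other direction, starting from the L\'evy measure $\nu_T$, which is also studied in \citet{GK}.

\begin{lemma}\label{l:jump}
If $Y$ is infinitely divisible with L\'evy measure $\nu$, then for every $a>0$
\[
\Prob(|Y|\ge a)\ge e^{-1}\min\{1,\nu(|z|\ge2a)\}.
\]
\end{lemma}

\begin{proof}
Call the minimum $\lambda$ and assume $\lambda>0$. Splitting off a part of $\nu$ of mass $\lambda$, we may write $Y\overset d=Y'+W_1+\dots+W_N$ with all variables independent, $N$ Poisson with mean $\lambda$, and $|W_j|\ge2a$. Each of the events $\{N=0\}$ and $\{N=1\}$ has probability at least $\lambda/e$, and at least one of $|Y'|$ and $|Y'+W_1|$ is at least $a$.
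\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mom}]
\emph{Lower bounds.} The variable $X^*(T)/A_T$ converges in law to a nondegenerate limit. By Fatou's lemma, $\liminf A_T^{-q}\E|X^*(T)|^q>0$, so $\E|X^*(T)|^q\ge T^{Hq+o(1)}$.

If $\mu\not\equiv0$, choose $\delta>0$ with $\mu(|y|\ge\delta)>0$. The set $\{\xi<1/T,\ -1\le s\le0\}$ has $\pi\times Leb$ measure $V(T)$, and on it $G_T=\int_0^Te^{-\xi v+s}dv\ge e^{-2}T$. Hence $\nu_T(|z|\ge e^{-2}\delta T)\ge\mu(|y|\ge\delta)V(T)$. By Lemma~\ref{l:jump} there is $c>0$ with $\Prob(|X^*(T)|\ge cT)\ge cV(T)$. So $\E|X^*(T)|^q\ge T^{q-\alpha+o(1)}$.

\emph{Upper bounds.} For $0\le a<\min\{\alpha,p-1\}$ we have $\E R^a<\infty$ and $(R\wedge T)^{p-1}\le R^aT^{p-1-a}$. So \eqref{e:I} gives
\begin{equation}\label{e:Ip}
I_p(T)\le T^{\max\{1,\,p-\alpha\}+o(1)},\qquad p>1 .
\end{equation}

Let $q\ge2$. By Lemma~\ref{l:ros}(a) and \eqref{e:Ip},
\[
\E|X^*(T)|^q\le C\big(I_2(T)^{q/2}+m_qI_q(T)\big)\le T^{\max\{q/2,\,q-\alpha\}+o(1)},
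\]
because $q(1-\alpha/2)\le q-\alpha$ and $1\le q/2$. This suffices when $\mu\not\equiv0$, since $H\ge1/2$ in all four cases.

In the cases of Theorems~\ref{t:FBM} and~\ref{t:BM}, \eqref{e:Ip} reads $I_2(T)\le T^{2H+o(1)}$; note that $\E R<\infty$ forces $\alpha\ge1$. Thus $\E|X^*(T)|^q\le CI_2(T)^{q/2}\le T^{Hq+o(1)}$ for $q<2$ by Jensen's inequality. The same bound holds for every $q$ if $\mu\equiv0$, since $X^*(T)$ is then Gaussian.

There remains $q<2$ in the cases of Theorems~\ref{t:SL} and~\ref{t:Z}, where $b=0$ and $1+\alpha\le q_0<2$. For $q\vee q_0<p<2$ we have $m_p<\infty$. Jensen's inequality, Lemma~\ref{l:ros}(b) and \eqref{e:Ip} give
\[
\E|X^*(T)|^q\le\big(2m_pI_p(T)\big)^{q/p}\le T^{q(1-\alpha/p)+o(1)} .
\]
As $p\downarrow q\vee q_0$, the exponent tends to $\max\{Hq,q-\alpha\}$, because $H=1-\alpha/q_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Arras and Houdr\'e(2019)]{AH}
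Arras, B. and Houdr\'e, C. (2019), \emph{On Stein's Method for Infinitely Divisible Laws with Finite First Moment}, Springer.

\bibitem[von Bahr and Esseen(1965)]{vBE}
von Bahr, B. and Esseen, C.-G. (1965), Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$, \emph{Ann. Math. Statist.} \textbf{36}, 299--303.

\bibitem[Barndorff-Nielsen(2001)]{BN}
Barndorff-Nielsen, O.~E. (2001), Superposition of Ornstein--Uhlenbeck type processes, \emph{Theory Probab. Appl.} \textbf{45}, 175--194.

\bibitem[Barndorff-Nielsen and Shephard(2001)]{BNS}
Barndorff-Nielsen, O.~E. and Shephard, N. (2001), Non-Gaussian Ornstein--Uhlenbeck-based models and some of their uses in financial economics, \emph{J. R. Stat. Soc. B} \textbf{63}, 167--241.

\bibitem[Billingsley(1968)]{Bil}
Billingsley, P. (1968), \emph{Convergence of Probability Measures}, Wiley.

\bibitem[Bingham et~al.(1989)]{BGT}
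Bingham, N.~H., Goldie, C.~M. and Teugels, J.~L. (1989), \emph{Regular Variation}, Cambridge University Press.

\bibitem[Grahovac and Kevei(2024)]{GK}
Grahovac, D. and Kevei, P. (2024), Almost sure growth of integrated supOU processes, arXiv:2402.01196.

\bibitem[Grahovac et~al.(2019a)]{GLST}
Grahovac, D., Leonenko, N.~N., Sikorskii, A. and Taqqu, M.~S. (2019a), The unusual properties of aggregated superpositions of Ornstein--Uhlenbeck type processes, \emph{Bernoulli} \textbf{25}, 2029--2050.

\bibitem[Grahovac et~al.(2019b)]{GLT}
Grahovac, D., Leonenko, N.~N. and Taqqu, M.~S. (2019b), Limit theorems, scaling of moments and intermittency for integrated finite variance supOU processes, \emph{Stochastic Process. Appl.}, doi:10.1016/j.spa.2019.01.010; arXiv:1711.09623.

\bibitem[Grahovac et~al.(2020)]{GLTinf}
Grahovac, D., Leonenko, N.~N. and Taqqu, M.~S. (2020), The multifaceted behavior of integrated supOU processes: the infinite variance case, \emph{J. Theoret. Probab.} \textbf{33}, 1801--1831.

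\bibitem[Grahovac et~al.(2021)]{GLTms}
Grahovac, D., Leonenko, N.~N. and Taqqu, M.~S. (2021), Intermittency and multiscaling in limit theorems, arXiv:2104.06006.

\bibitem[Grahovac and Miki\'c(2026)]{GM}
Grahovac, D. and Miki\'c, M. (2026), Limit theorems for integrated mixed moving average processes, arXiv:2612.07117.

\bibitem[Marinelli and R\"ockner(2013)]{MR}
Marinelli, C. and R\"ockner, M. (2013), On maximal inequalities for purely discontinuous martingales in infinite dimensions, arXiv:1308.2648.

\bibitem[Philippe et~al.(2014)]{PPS}
Philippe, A., Puplinskait\.e, D. and Surgailis, D. (2014), Contemporaneous aggregation of triangular array of random-coefficient AR(1) processes, \emph{J. Time Series Anal.} \textbf{35}, 16--39.

\bibitem[Puplinskait\.e and Surgailis(2010)]{PS}
Puplinskait\.e, D. and Surgailis, D. (2010), Aggregation of a random-coefficient AR(1) process with infinite variance and idiosyncratic innovations, \emph{Adv. Appl. Probab.} \textbf{42}, 509--527.

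\bibitem[Rajput and Rosi\'nski(1989)]{RR}
Rajput, B.~S. and Rosi\'nski, J. (1989), Spectral representations of infinitely divisible processes, \emph{Probab. Theory Related Fields} \textbf{82}, 451--487.

\bibitem[Rosenthal(1970)]{Ros}
Rosenthal, H.~P. (1970), On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables, \emph{Israel J. Math.} \textbf{8}, 273--303.

\bibitem[Sato(1999)]{Sato}
Sato, K. (1999), \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press.

\bibitem[Talarczyk and Treszczotko(2020)]{TT}
Talarczyk, A. and Treszczotko, \L. (2020), Limit theorems for integrated trawl processes with symmetric L\'evy bases, \emph{Electron. J. Probab.} \textbf{25}; arXiv:1907.00446.

\end{thebibliography}

\end{document}
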